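# Irreducible plane curves with only tacnodes

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

Zariski conjectured, and Fulton [7] and Deligne [5] proved, that the complement of a nodal curve in the complex projective plane has abelian fundamental group. The simplest degenerations of a nodal curve have a cusp, a tacnode $y^2=x^4$, or an ordinary triple point [6]. Zariski [15] found irreducible cuspidal curves with non-abelian groups. Reducible curves with tacnodes, such as two bitangent conics, can also have non-abelian groups. This leaves the following question.

**Question.** Let $C$ be an irreducible plane curve having only nodes and tacnodes. Is $\pi_1(\mathbb P^2\setminus C)$ abelian?

Two known results point toward a positive answer. By Nori's theorem [11], the group is abelian if $C$ has degree $d$, $n$ nodes and $N$ tacnodes with $2n+8N<d^2$. Moreover, the Alexander polynomial of $C$ is always trivial. Indeed, its roots are fourth roots of unity by Libgober's divisibility theorem [10], and a theorem of Zariski excludes roots of prime power order for irreducible curves (see [2]). Non-abelian groups with trivial Alexander polynomial are known, for instance among sextics [4], but those curves have other singularities. We know of no earlier answer to the Question.

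We show that the answer is negative, even without nodes.

**Theorem.** *For every $k\ge1$ there are irreducible plane curves $C_1(k)$ and $C_2(k)$ of degree $16k$, each with $42k^2$ tacnodes and no other singular points, such that*

- *$\pi_1(\mathbb P^2\setminus C_1(k))$ has order $80k$, and its commutator subgroup is $\mathbb Z/5$;*
- *$\pi_1(\mathbb P^2\setminus C_2(k))$ is cyclic of order $16k$.*

*For $k=1$, the first group is $\langle s,a\mid s^5=a^{16}=1,\ asa^{-1}=s^2\rangle$.*

Thus $(C_1(k),C_2(k))$ is a Zariski pair in the sense of Artal Bartolo [1].

**Corollary.** *The family of irreducible curves of degree $16k$ with $42k^2$ tacnodes and no other singular points has at least three connected components.*

We do not settle the analogous question for ordinary triple points.

The two curves of degree 16 are obtained from one union of two octics with 44 tacnodes, by smoothing two of the tacnodes. The octics satisfy $F_1A^4+F_2B^4=G^2$, a quasi-toric relation in the terminology of Cogolludo-Agustín and Libgober [3]. At two special tacnodes, this relation is modelled on the classical formula for complex multiplication of the lemniscatic sine by $-1+2i$. Smoothing these two points makes the curve irreducible, but preserves a non-abelian quotient of order 20.

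To compute the group of the reducible curve we use a theorem of Shimada [13], followed by a projection of the total space to the plane, as in [14, Proposition 2].

## §1. A method of smoothing two tacnodes

Let $S_j$ be the space of ternary forms of degree $j$. In this section, $W=\{F=0\}$ is a reduced curve of degree $d$ whose singular points are $N$ tacnodes. The Tjurina algebra of a tacnode $Q$ is denoted by $T_Q\cong\mathbb C[x]/(x^3)$, and we put
$$J=\ker\Bigl(S_d\to\bigoplus_Q T_Q\Bigr).$$
We fix two tacnodes $Q,Q'$ with distinct tangent lines.

### 1.1. Existence of the smoothing

**Proposition 1.** *Assume the following.*

*(1) $\dim J\le\dim S_d-3N+3$.*

*(2) There is a homogeneous $1$-form $\omega$ with coefficients in $S_{d-5}$, annihilated by the radial vector field, such that $F$ divides $\omega\wedge dF$ and, in affine coordinates, $d\omega$ vanishes neither at $Q$ nor at $Q'$.*

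*Then $W$ has an arbitrarily small deformation which preserves the other $N-2$ tacnodes and is smooth near $Q$ and $Q'$.*

*Proof.* Choose coordinates $(X_0:X_1:X_2)$ with $X_2=0$ transversal to $W$, and put $f(x,y)=F(x,y,1)$. By the Koszul complex, $\omega$ is the contraction of $dX_0\wedge dX_1\wedge dX_2$ with the radial field and a field $\theta=\sum\theta_j\,\partial/\partial X_j$, where $\theta_j\in S_{d-6}$. Condition (2) gives $\theta F\in(F)$. After subtracting a multiple of the radial field, we have $\theta F=0$. The affine field
$$\xi=(\theta_0-x\theta_2)\partial_x+(\theta_1-y\theta_2)\partial_y$$
satisfies $\xi f=-d\,\theta_2 f$ and $d\omega=\pm\operatorname{div}\xi\;dx\wedge dy$.

The vector fields tangent to $y^2=x^4$ are generated by $x\partial_x+2y\partial_y$ and $y\partial_x+2x^3\partial_y$. Both vanish at the origin, so the condition on $d\omega$ does not depend on the chart. Let $p$ be the coefficient of the first generator in $\xi$. At the tacnode, $\operatorname{div}\xi$ has the value $3p(0)$ and $\xi f/f$ has the value $4p(0)$. Hence $\theta_2$ is a unit at $Q$ and at $Q'$.

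Let $J'\subset S_d$ consist of the forms that vanish in the Tjurina algebras of the other $N-2$ tacnodes. Let $M\cong J'/J$ be its image in the six-dimensional space $T_Q\oplus T_{Q'}$. By (1), $\dim M\ge3$.

The polynomials $f_x,f_y$ have no common zero at infinity. For $g\in J'$ and $\ell\in S_1$, the form $\theta_2\ell g$ has degree $2d-5$. The global residue theorem [9, Chapter 5] therefore gives
$$\sum_{P}\operatorname{Res}_P\frac{\theta_2\,\ell g\;dx\wedge dy}{f_x\,f_y}=0,$$
where $P$ runs over the common zeros of $f_x$ and $f_y$. If $P$ is not a singular point of $W$, then $\partial F/\partial X_2$ is a unit at $P$. In this case $\theta F=0$ implies $\theta_2\in(f_x,f_y)$, and the residue vanishes. At a tacnode, $(f_x,f_y)$ is the Tjurina ideal. Thus only $Q$ and $Q'$ contribute, and $M$ is orthogonal to $\theta_2S_1$ for the non-degenerate residue pairing on $T_Q\oplus T_{Q'}$.

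A non-zero linear form whose class lies in the socle of $T_Q$ defines the tangent line at $Q$. The two tangent lines are distinct. Hence $\theta_2S_1$ is a three-dimensional subspace of $T_Q\oplus T_{Q'}$ which meets the sum of the socles only in $0$. It follows that $M=(\theta_2S_1)^\perp$, and that $J'$ has codimension exactly $3(N-2)$ in $S_d$. Evaluation at $Q$ or at $Q'$ is pairing with a non-zero socle element. So some $g\in J'$ vanishes at neither point.

The map from the germ $(S_d,F)$ to the product of the semiuniversal deformation spaces of the other tacnodes is therefore a submersion (cf. [8]). Its central fibre is smooth with tangent space $J'$, and contains an arc $F_\varepsilon=F+\varepsilon g+O(\varepsilon^2)$. Near $Q$ and $Q'$, the equation $F_\varepsilon=0$ expresses $\varepsilon$ as a holomorphic function of the point. Its small non-zero level sets are smooth. ∎

### 1.2. The group of the smoothing

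We identify the triangle group
$$\Delta=\langle a,b\mid a^4=b^4=(ab)^2=1\rangle$$
with the group of motions $z\mapsto i^jz+m$, $m\in\mathbb Z[i]$, by $a(z)=iz$ and $b(z)=iz+1$. Consider the following condition.

*(3) $W$ has two irreducible components, both passing through $Q$. There is a surjection $\pi_1(\mathbb P^2\setminus W)\to\Delta$ with central kernel which sends every meridian to a conjugate of $a$ or $b$.*

The local group of a tacnode $P$ is generated by two meridians $a_P,b_P$ lying in a disc transversal to the tangent direction. Under (3), $b_Pa_P^{-1}$ maps to the translation by some $m\in\mathbb Z[i]$. We put $I_P=m\mathbb Z[i]$. This is the translation subgroup of the image of the local group, so the index of that image in $\Delta$ is $|\mathbb Z[i]/I_P|$.

**Lemma.** *Let $\Gamma$ be a group with cyclic abelianization, and let $K$ be a central subgroup. If the commutator subgroup $(\Gamma/K)'$ is finite cyclic, then $\Gamma'\to(\Gamma/K)'$ is an isomorphism.*

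*Proof.* The group $\Gamma'$ is a central extension of a cyclic group, so it is abelian. For the same reason $\Gamma/[\Gamma,\Gamma']$ is abelian, so $[\Gamma,\Gamma']=\Gamma'$. If $\gamma$ generates $\Gamma/\Gamma'$, then $x\mapsto[\gamma,x]$ is therefore a surjective endomorphism of $\Gamma'$. It factors through $\Gamma'/(\Gamma'\cap K)=(\Gamma/K)'$. Comparing orders gives the assertion. ∎

**Proposition 2.** *Assume (3), and let $C$ be a smoothing as in Proposition 1. Suppose that $\mathbb Z[i]/(I_Q+I_{Q'})$ is cyclic of odd order. Then $C$ is irreducible, and the commutator subgroup of $\pi_1(\mathbb P^2\setminus C)$ is $\mathbb Z[i]/(I_Q+I_{Q'})$. A meridian acts on it as multiplication by $i$.*

*Proof.* Smoothing $Q$ joins the two components. Hence $C$ is irreducible, and $\Gamma=\pi_1(\mathbb P^2\setminus C)$ has abelianization $\mathbb Z/d$.

Outside small neighbourhoods of $Q$ and $Q'$, the deformation is topologically trivial. In each neighbourhood, $C$ has the form $y^2=p(x)$, where $p$ has four simple zeros. Its complement there has group $\mathbb Z$, generated by any meridian. By van Kampen's theorem, $\Gamma$ is obtained from $\pi_1(\mathbb P^2\setminus W)$ by imposing $a_Q=b_Q$ and $a_{Q'}=b_{Q'}$.

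Thus $\Gamma$ is a central extension of $(\mathbb Z[i]/I)\rtimes\mathbb Z/4$, where $I=I_Q+I_{Q'}$. Since $1-i$ is invertible modulo $I$, the commutator subgroup of this quotient is $\mathbb Z[i]/I$. The Lemma completes the proof. ∎

### 1.3. Summary

For the case $k=1$ of the Theorem, it suffices to find a union $W$ of two irreducible octics with 44 tacnodes and no other singular points, and three common points $P_1,P_2,P_3$ of the octics, with the following properties.

- Conditions (1) and (3) hold, and (2) holds at all three points.
- The tangent lines at $P_1$ and $P_2$ are distinct.
- $I_{P_1}=I_{P_2}$ has index 5, and $I_{P_3}=\mathbb Z[i]$.

Smoothing $P_1$ and $P_2$ gives $C_1(1)$. Its group is an extension of $\mathbb Z/16$ by $\mathbb Z/5$ with an action of order 4. The extension splits, which gives the stated presentation. At least one of $P_1,P_2$ has a tangent line different from that at $P_3$. Smoothing this point and $P_3$ gives $C_2(1)$, whose group is $\mathbb Z/16$.

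## §2. Construction in degree 16

### 2.1. The equations

Put $\alpha=-1+2i$ and
$$A=u+\alpha v,\qquad B=\alpha u+v,\qquad D=u^2+(2-8i)uv+v^2 .$$
The form $D$ has two distinct roots, and $u,v,u-v,A,B,D$ are pairwise coprime. Direct expansion gives
$$uA^4-vB^4=(u-v)D^2. \tag{2.1}$$
From now on we substitute
$$u=YZ+X^2,\qquad v=YZ .$$
Then $A=0$ and $B=0$ are smooth conics which meet only at $P_1=(0:1:0)$ and $P_2=(0:0:1)$.

We use the affine coordinates $(x,y)=(X,Z)$ at $P_1$ and $(x,y)=(X,Y)$ at $P_2$. In both charts $u=y+x^2$ and $v=y$. We give $x$ weight 1 and $y$ weight 2, and initial forms always refer to these weights.

The derivation $\delta=(AB)_y\partial_x-(AB)_x\partial_y$ raises weights by one and preserves the ideals $(A)$ and $(B)$. Put $H_0=xD$ and $H_j=\delta^jH_0/j!$. Since $H_j$ has weight $5+j$, the substitution $(x,y)=(X,YZ)$ turns it into a form of degree $5+j$. For $\kappa,t\in\mathbb C$ we define $\lambda=Y^3+Z^3+\kappa X^3$ and the octic
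$$G_t=\lambda H_0+t(Y^2+Z^2)H_1+t^2(Y+Z)H_2+t^3H_3+A^4+B^4 .$$

**Proposition 3.** *We have $G_t^2\in(A^4,B^4)$ for all $t$. For $t\ne0$, the space*
$$L=\{G'\in S_8\;;\;G_tG'\in(A^4,B^4)\}$$
*has dimension $15$.*

*Proof.* Let $\Lambda$ be the scheme $A^4=B^4=0$, of length 64. Its local ring at either $P_j$ is
$$R=\bar R\oplus x\bar R,\qquad \bar R=\mathbb C[u,v]/(A^4,B^4).$$
The graded Gorenstein algebra $\bar R$ has Hilbert function $1,2,3,4,3,2,1$.

By (2.1), $A^4/B^4=v/u$ at the two roots of $D$, and these two values are distinct. So $D$ divides no non-zero linear combination of $A^4$ and $B^4$. Hence multiplication by $D$ is a bijection $\bar R_2\to\bar R_4$. Likewise, multiplication by $(u-v)D$ is injective on $\bar R_1$, and by duality it maps $\bar R_2$ onto $\bar R_5$. Therefore
$$H_0R=xD\bar R\oplus(u-v)D\bar R$$
has dimension $(1+2+3+2+1)+(1+2+2+1)=15$. Moreover, the ideal $R_{\ge9}$ spanned by the elements of weight at least 9 lies in $\mathfrak mH_0$, where $\mathfrak m$ is the maximal ideal.

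The automorphism $e^{t\delta}$ of $R$ preserves $R_{\ge9}$, and
$$G_t\equiv(1+\kappa x^3)\,e^{t\delta}H_0\pmod{R_{\ge9}} .$$
Thus $G_t$ is a unit times $e^{t\delta}H_0$ in $R$. In particular, $\dim G_tR=15$. By (2.1), $H_0^2=0$ in $R$, and so $G_t^2=0$ in $R$. Noether's $AF+BG$ theorem gives the first assertion.

Let $t\neq0$. We claim that no non-zero quintic $q$ lies in $G_t\mathcal O_\Lambda$. Every monomial $X^eY^jZ^l$ of such a quintic has weight at least 5 at both points, which forces $j=l$. So $q$ is homogeneous of weight 5. Write $q=(m_0+m_1x+\cdots)G_t$ in $R$. Then
$$q=m_0H_0,\qquad m_0tH_1+m_1xH_0=0 .$$
But $H_1\equiv D\,(AB)_y\not\equiv0\pmod x$. Hence $m_0=0$, which proves the claim.

By the residue theorem, the images of $S_5$ and $S_8$ in $\mathcal O_\Lambda$ are orthogonal for the residue pairing. Their dimensions are 21 and 43, so they are orthogonal complements. If $m\in\mathcal O_\Lambda$ is orthogonal to $G_tS_8$, then $mG_t$ is the class of a quintic, and it vanishes by the claim. Hence $G_tS_8$ fills the 30-dimensional space $G_t\mathcal O_\Lambda$, and $\dim L=45-30=15$. ∎

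Consequently there are octics $F_1,F_2$ with
$$F_1A^4+F_2B^4=G_t^2 . \tag{2.2}$$
They are unique up to adding a multiple of $(B^4,-A^4)$. Comparing terms of weight at most 10 with (2.1), we see that their initial forms at $P_1$ and $P_2$ are $u$ and $-v$. So $F_1F_2=0$ has tacnodes at $P_1$ and $P_2$, with the distinct tangent lines $Z=0$ and $Y=0$.

For $t=0$ the solutions of (2.2) are
$$\begin{aligned}
F_1&=\lambda^2u+2\lambda XD+A^4+(1+c)B^4,\\
F_2&=-\lambda^2v+2\lambda XD+B^4+(1-c)A^4,
\end{aligned}\qquad c\in\mathbb C. \tag{2.3}$$
We extend them to solutions depending polynomially on $t$, and write $W_{t,c}=\{F_1F_2=0\}$. We fix a general value of $\kappa$.

### 2.2. The singular points

**Proposition 4.** *The curve $W_{0,c}$ is reduced for every $c$. For general $c$ and sufficiently small $t$, the form $G_t$ is reduced, and the singular points of $W_{t,c}$ are $44$ tacnodes. Of these, $32$ are the common points of $F_1=0$ and $F_2=0$. At each common point other than $P_1,P_2$, we have $AB\neq0$, and $G_t,F_1$ are local coordinates.*

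*Proof.* Let $t=0$ and $G=G_0$. Put $M_1=\lambda u+XD$ and $M_2=\lambda v-XD$. By (2.1),
$$uF_1=M_1^2+B^4\bigl(v+(1+c)u\bigr),\qquad -vF_2=M_2^2-A^4\bigl(u+(1-c)v\bigr). \tag{2.4}$$

Consider the conic $B=0$ minus $\{P_1,P_2\}$, and set $X=1$. Here $u$, $YZ$ and $D$ are non-zero constants, and $G=(D/u)M_1$. The equation $M_1=0$ reads $Y^3+Z^3+\kappa=\text{const}$. Since $\kappa$ is general, it has six simple solutions, and we call this set $\Sigma_B$. In the same way, $G=0$ meets the conic $A=0$ outside $P_1,P_2$ transversally in a set $\Sigma_A$ of six points, the zeros of $M_2$. Substitution in (2.3) gives
$$F_2=(\alpha-1-c)A^4\ \text{ on }\Sigma_B,\qquad F_1=(\alpha-1+c)B^4\ \text{ on }\Sigma_A. \tag{2.5}$$

Every plane curve meets both conics. The form $G$ has the squarefree initial form $xD$ at $P_1,P_2$ and defines a smooth germ at each point of $\Sigma_B$. Hence $G$ is reduced.

By (2.2), $F_1=0$ meets $B=0$ only in $P_1$, $P_2$ and $\Sigma_B$. It is smooth at $P_1$ and $P_2$. At a point of $\Sigma_B$, the functions $M_1,B$ are local coordinates, and $v+(1+c)u$ is either a unit or equal to $B$. So (2.4) shows that the singularity is isolated. Hence $F_1$ is reduced, and similarly so is $F_2$.

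A common component of $F_1=0$ and $F_2=0$ would lie in $G=0$ and avoid $P_1,P_2$. It would therefore meet both $\Sigma_A$ and $\Sigma_B$. This contradicts (2.5), since $\alpha\ne1$. Thus $W_{0,c}$ is reduced for all $c$.

Now let $c$ be general. By Sard's theorem, $F_1=0$ is smooth outside $B=0$, and $F_2=0$ is smooth outside $A=0$. At a point of $\Sigma_B$ we have $F_2\ne0$ and $F_1A^4=G^2-F_2B^4$, which defines a tacnode. The same holds at $\Sigma_A$ with the roles exchanged.

The common points of the octics other than $P_1,P_2$ lie on $G=0$, and by (2.5) they lie outside $AB=0$. Since $G$ is reduced and $c$ is general, $G$ and $F_1$ are local coordinates at these points. With $x=G$ and $y=F_1A^4$, the curve is $y(x^2-y)=0$, again a tacnode. The octics thus have intersection number 2 at every common point, so there are 32 common points. The total number of tacnodes is $32+6+6=44$.

The transversality conditions used above persist for small $t$, and so does (2.2). Hence all 44 tacnodes persist. No other singular point appears, by semicontinuity of the Milnor number. ∎

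We fix a general $c$ and a small $t\ne0$, and put $W=W_{t,c}$, $G=G_t$ and $F=F_1F_2$. Let $P_3$ be any common point of the two octics other than $P_1,P_2$.

### 2.3. The fundamental group

We need the following case of [13, Theorem 1].

> Let $\mathcal W\subset\mathbb P^2\times\mathbb A^1$ be a divisor whose scheme-theoretic fibre $\mathcal W_c$ is a reduced curve for every $c\in\mathbb A^1$. Then, for general $c$, the inclusion $\mathbb P^2\setminus\mathcal W_c\hookrightarrow(\mathbb P^2\times\mathbb A^1)\setminus\mathcal W$ induces an isomorphism of fundamental groups.

**Proposition 5.** *The two octics are irreducible, and $W$ satisfies (3). The ideals $I_{P_1}$ and $I_{P_2}$ are equal and have index $5$, while $I_{P_3}=\mathbb Z[i]$.*

*Proof.* The family $W_{t,c}$ is equisingular for small $t$, hence topologically trivial. So we may take $t=0$.

Let $\mathcal W$ be the total space of the curves $W_{0,c}$, and let $U$ be its complement in $\mathbb P^2\times\mathbb A^1$. By Proposition 4 and the theorem just quoted, the group in question is $\pi_1(U)$. The divisors $F_1=0$ and $F_2=0$ in $\mathbb P^2\times\mathbb A^1$ are irreducible, because their equations are linear in $c$ with coprime coefficients. Hence all meridians of either octic are conjugate. Meridians of distinct components of a plane curve are not homologous, so both octics are irreducible.

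Put $V=\mathbb P^2\setminus\{ABG=0\}$ and
$$\varphi=\frac{F_1A^4}{G^2}=1-\frac{F_2B^4}{G^2}.$$
Over each point of $V$, the function $\varphi$ is affine and non-constant in $c$. Thus $(p,c)\mapsto(p,\varphi)$ is an isomorphism
$$U\setminus\{ABG=0\}\;\cong\;V\times(\mathbb C\setminus\{0,1\}).$$
Consequently $\pi_1(U)$ is a quotient of $\pi_1(V)\times\langle a,b\rangle$, where $a,b$ are the standard loops around $0,1$.

The elements $a,b$ are meridians of the two components of $\mathcal W$. Since $\mathbb P^2\times\mathbb A^1$ is simply connected, they normally generate $\pi_1(U)$. The image of the factor $\langle a,b\rangle$ is normal, so it is the whole group. Therefore the image $K$ of $\pi_1(V)$ is central.

The kernel of the map onto $\pi_1(U)$ is normally generated by meridians of the components of $ABG=0$. Along $A=0$, $B=0$ and $G=0$, the function $\varphi$ takes the values $0,1,\infty$ with multiplicities $4,4,2$. Hence $\pi_1(U)/K=\Delta$, which proves (3).

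To compute the local images, use the coordinates $(x,y)$ introduced above at each of the three points, and take a disc $x=\varepsilon$. At $P_3$ we have $\varphi=y/\varepsilon^2$ on this disc. So the local group maps onto $\Delta$.

At $P_1$ or $P_2$, use the coordinate $\psi=u/\varepsilon^2$ on the disc. As $\varepsilon\to0$, the two points of the curve tend to $\psi=0$ and $\psi=1$. The function $\varphi$ tends, uniformly on compact sets and as a map to $\mathbb P^1$, to
$$\rho(\psi)=\frac{uA^4}{(u-v)D^2}\bigg|_{(u,v)=(\psi,\psi-1)}.$$
By (2.1), $\rho$ has degree 5, and its ramification over $0,1,\infty$ is of type $(1,4)$, $(1,4)$, $(1,2,2)$. The unramified points in these fibres are $\psi=0,1,\infty$. By the Riemann–Hurwitz formula there is no other ramification. So $\rho$ is an unramified covering of degree 5 of the orbifold $\mathbb P^1(4,4,2)$ by itself.

The images of both local groups are therefore conjugate to the subgroup $\rho_*\Delta$, which has index 5. Their translation subgroups are ideals of $\mathbb Z[i]$, and conjugation in $\Delta$ preserves every ideal. Hence $I_{P_1}=I_{P_2}$. ∎

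### 2.4. The deformation conditions

**Proposition 6.** *The curve $W$ satisfies (1), and it satisfies (2) at $P_1,P_2,P_3$.*

*Proof.* Consider the form
$$\Omega=ABF\;d\log\frac{F_1A^4}{F_2B^4}=AB(F_2\,dF_1-F_1\,dF_2)+4F(B\,dA-A\,dB).$$
Its coefficients have degree 19, it is annihilated by the radial field, and $F$ divides $\Omega\wedge dF$. The form $G$ is reduced and prime to $ABF$. Since
$$\frac{F_1A^4}{F_2B^4}=-1+\frac{G^2}{F_2B^4},$$
the coefficients of $\Omega$ vanish on $G=0$. Thus $\omega=\Omega/G$ has coefficients in $S_{11}$, and $F$ divides $\omega\wedge dF$.

At $P_3$, in the coordinates $x=G$ and $y=F_1A^4$, the form $\omega$ is a unit times $x\,dy-2y\,dx$. At $P_1$ and $P_2$, the initial form of $\Omega$ is
$$\bigl(AB+4(1-\alpha^2)uv\bigr)(u\,dv-v\,du)=\alpha\,xD\,(x\,dy-2y\,dx).$$
So the initial form of $\omega$ is $\alpha(x\,dy-2y\,dx)$. In all three cases $d\omega\ne0$ at the point, which proves (2).

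Condition (1) reads $\dim J\le153-132+3=24$. At a common point of the octics, the Tjurina ideal lies in $(F_1,F_2)$. By Noether's theorem, every element of $J$ therefore has the form $F_1'F_2+F_1F_2'$. Hence the space
$$\mathcal T=\{(F_1',F_2')\in S_8\oplus S_8\;;\;F_1'F_2+F_1F_2'\in J\}$$
has dimension $\dim J+1$. We show that $\dim\mathcal T\le25$.

To an element of $\mathcal T$ we attach the rational section
$$\nu=AB\left(\frac{F_1'}{F_1}-\frac{F_2'}{F_2}\right)$$
of $\mathcal O(4)$ on the reduced curve $G=0$. Near any point of the plane we can write $F_1'F_2+F_1F_2'=\zeta F+eF$, with a regular vector field $\zeta$ and a regular function $e$. As $F_1,F_2$ are coprime, it follows that $F_j'=\zeta F_j+e_jF_j$ with $e_j$ regular. Because $\Omega$ vanishes on $G=0$, we obtain
$$\nu=4(A\,\zeta B-B\,\zeta A)+(e_1-e_2)AB\qquad\text{on }G=0. \tag{2.6}$$
So $\nu$ is regular on this curve, and it is the restriction of a unique quartic form.

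At $P_1$ and $P_2$ we have $A\equiv B\pmod{\mathfrak m^2}$, and hence $\zeta A\equiv\zeta B\pmod{\mathfrak m}$. The right side of (2.6) thus lies in $\mathfrak m^2$, and so does $G$. The quartic is therefore singular at both points. Such quartics form a space of dimension $15-6=9$.

Suppose that $\nu=0$. On $G=0$ we have $F_1A^4=-F_2B^4$, so $F_1'A^4+F_2'B^4$ vanishes there. Hence
$$F_1'A^4+F_2'B^4=GG'$$
for some $G'$ in the 15-dimensional space $L$ of Proposition 3. Finally, $G'=0$ only if $(F_1',F_2')$ is a multiple of $(B^4,-A^4)$. Altogether,
$$\dim\mathcal T\le9+15+1=25 .$$
∎

All the requirements of §1.3 are satisfied. This proves the Theorem for $k=1$.

## §3. Construction in degree $16k$

We use the Kummer covering construction, as in [12] and [14].

**Proposition 7.** *Let $C$ be an irreducible plane curve which is transversal to the three coordinate lines and avoids their intersection points. Let $\phi_k(X:Y:Z)=(X^k:Y^k:Z^k)$. Then $\phi_k^{-1}(C)$ is irreducible, and*
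$$\pi_1(\mathbb P^2\setminus\phi_k^{-1}(C))\longrightarrow\pi_1(\mathbb P^2\setminus C)$$
*is surjective with central kernel.*

*Proof.* Small loops in the smooth part of $C$ around its points on the coordinate lines generate the covering group $(\mathbb Z/k)^2$. This gives irreducibility.

Let $\Pi$ be the fundamental group of the complement of $C$ and the three lines. By Zariski's theorem, $\Pi$ is generated by loops in a general line close to any one coordinate line. By transversality, these loops commute with the meridian of that coordinate line. So the three meridians generate a central subgroup $K$, and $\Pi/K=\pi_1(\mathbb P^2\setminus C)$.

Let $\Pi_k$ be the kernel of $\Pi\to(\mathbb Z/k)^2$. Then $\Pi_kK=\Pi$, so $\Pi_k\to\Pi/K$ is surjective with central kernel. This map factors through the quotient $\pi_1(\mathbb P^2\setminus\phi_k^{-1}(C))$ of $\Pi_k$. ∎

*Proof of the Theorem.* Choose general coordinates and put $C_j(k)=\phi_k^{-1}(C_j(1))$. This is an irreducible curve of degree $16k$, and its singular points are the $42k^2$ preimages of the tacnodes. Its group has abelianization $\mathbb Z/16k$. By Proposition 7 and the Lemma, its commutator subgroup is the same as for $k=1$, namely $\mathbb Z/5$ for $j=1$ and trivial for $j=2$. ∎

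*Proof of the Corollary.* A positively oriented meridian of $C_1(k)$ acts on the commutator subgroup $\mathbb Z/5$ by an automorphism of order 4, that is, as multiplication by 2 or by 3. This number is constant under equisingular deformation. Complex conjugation reverses the orientation of meridians, and so it exchanges 2 and 3. Hence $C_1(k)$, its complex conjugate, and $C_2(k)$ lie in three different connected components. ∎

## References

[1] Artal Bartolo, E.: *Sur les couples de Zariski*, J. Algebraic Geom. **3** (1994), 223–247.

[2] Artal Bartolo, E. and Dimca, A.: *On fundamental groups of plane curve complements*, arXiv:1507.08178.

[3] Cogolludo-Agustín, J. I. and Libgober, A.: *Mordell–Weil groups of elliptic threefolds and the Alexander module of plane curves*, J. Reine Angew. Math. **697** (2014), 15–55.

[4] Degtyarev, A.: *Oka's conjecture on irreducible plane sextics*, J. London Math. Soc. **78** (2008), 329–351.

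[5] Deligne, P.: *Le groupe fondamental du complément d'une courbe plane n'ayant que des points doubles ordinaires est abélien*, Séminaire Bourbaki 1979/80, exposé 543.

[6] Diaz, S. and Harris, J.: *Geometry of the Severi variety*, Trans. Amer. Math. Soc. **309** (1988), 1–34.

[7] Fulton, W.: *On the fundamental group of the complement of a node curve*, Ann. of Math. **111** (1980), 407–409.

[8] Greuel, G.-M., Lossen, C. and Shustin, E.: *Singular Algebraic Curves*, Springer, 2018.

[9] Griffiths, P. and Harris, J.: *Principles of Algebraic Geometry*, Wiley, 1978.

[10] Libgober, A.: *Alexander polynomial of plane algebraic curves and cyclic multiple planes*, Duke Math. J. **49** (1982), 833–851.

[11] Nori, M.: *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. **16** (1983), 305–344.

[12] Oka, M.: *Two transforms of plane curves and their fundamental groups*, J. Math. Sci. Univ. Tokyo **3** (1996), 399–443.

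[13] Shimada, I.: *Fundamental groups of open algebraic varieties*, Topology **34** (1995), 509–531.

[14] Shimada, I.: *A note on Zariski pairs*, Compositio Math. **104** (1996), 125–133.

[15] Zariski, O.: *On the problem of existence of algebraic functions of two variables possessing a given branch curve*, Amer. J. Math. **51** (1929), 305–328.
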